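\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\begin{document}

\title{Systems of Word Equations with Solutions of Maximal Rank: The Optimal Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a decreasing chain of nonempty sets of rank $n-1$ solutions
of nontrivial word equations on $n$ unknowns has length at most three.
If two nontrivial equations have different solutions of rank $n-1$,
then the length types of their common solutions of this rank
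lie in two hyperplanes.
Both bounds are optimal for every $n \geq 3$.
The proof uses Fox derivatives and ordered groups.
\end{abstract}

\section{Introduction}

A solution of a nontrivial constant-free word equation on $n$ unknowns
has rank at most $n-1$.
It is natural to ask how many further restrictions can be imposed
before the rank has to drop again.
This is a part of the problem of bounding independent systems,
which goes back to \cite{CuKa83}.
Such systems are always finite \cite{AlLa85,Gu86}.

Let $\Sol_{n-1}$ denote the set of solutions of rank $n-1$.
Saarela \cite{Sa15} studied nontrivial equations satisfying
\begin{equation} \label{eq:chain}
 \Sol_{n-1}(E_1) \supsetneq \Sol_{n-1}(E_1,E_2) \supsetneq \dots
 \supsetneq \Sol_{n-1}(E_1,\dots,E_m) \ne \varnothing .
\end{equation}
He covered the length types of $\Sol_{n-1}(E_1,E_2)$
by $O(|E_1|^2)$ hyperplanes and deduced that $m = O(|E_1|^2)$.
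He also remarked that he knew no example needing more than two hyperplanes.
Holub and \v Zemli\v cka \cite{HoZe15} replaced the quadratic bound by a linear one.
Nowotka and Saarela \cite{NoSa22} bounded
independent systems on three unknowns with a nonperiodic solution by 17.
Recently Hamai \cite{Ha26} constructed such a system of size three,
and announced, so far without proof, that this is optimal for three unknowns.

We prove that two hyperplanes always suffice and that $m \leq 3$, for every $n$.
By the examples of Saarela and Hamai, neither number can be lowered.

Two ideas are taken from the analysis of one-variable equations in \cite{NoSa22}:
using the area between the two sides of an equation
to find a height function common to all solutions,
and comparing the first highest points of the two sides.
We let the heights lie in an ordered group,
as is often done for one-relator groups, see, e.g., \cite{LoWi17}.
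The polynomials of \cite{Sa15} are replaced by Fox derivatives \cite{Fo53},
of which they are commutative images.

The article is organized as follows.
Section~\ref{sect:basic} contains the basic tools,
and there we fix an equation with four essentially different solutions.
In Section~\ref{sect:form} we describe a single solution;
for three unknowns, classifications of this kind go back to \cite{BuMa73}.
In Section~\ref{sect:compare} we show that
either one solution lies inside another or the four can be put in a linear order.
These cases are treated in Sections~\ref{sect:inside} and~\ref{sect:order}.
In both, the equation turns out to be a consequence of one commutation relation.
The main results are deduced in Section~\ref{sect:indep}.

\section{Basic Tools} \label{sect:basic}

Let $\Xi$ be the set of $n$ unknowns and $F$ the free group on $\Xi$.
A \emph{word} is an element of $\Xi^*$, so it contains no inverses.
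The vector of exponent sums of $g \in F$ is $[g] \in \Z^n$.
A \emph{weight} is a homomorphism $F \to \R$.
The \emph{rank} of a morphism $h$ is the least size of a set of words
whose products include all $h(z)$, $z \in \Xi$,
and its \emph{length type} is the weight $z \mapsto |h(z)|$.
The target alphabet is not restricted.

A solution $h : \Xi^* \to \Delta^*$ is \emph{maximal} if $|\Delta| = n-1$
and $h$ extends to an epimorphism of free groups.
By the method of elementary transformations
(\cite{Lo83}, \cite[Lemma 3.4]{Sa15}),
every solution of rank $n-1$ of a finite nontrivial system
is of the form $\theta \circ h$,
where $h$ is a maximal solution of the system.

We use the following known facts.
\begin{itemize}
\item Let $r$ be cyclically reduced and contain $z$.
Then $\Xi \smallsetminus \{z\}$ freely generates a subgroup of
$\langle \Xi \mid r \rangle$ (the Freiheitssatz, see \cite{LySc77}),
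and no proper nonempty factor of $r$ is trivial in this group \cite{We72}.
\item If nonempty words $\alpha, \beta$ have different first letters
and different last letters,
then the monoid $\langle \Xi \mid \alpha = \beta \rangle$ embeds
in the group with the same presentation (Adian \cite{Ad66}).
\item Free groups and torsion-free abelian groups are left-orderable.
This class is closed under subgroups, direct products and extensions.
The real group ring of such a group has no zero divisors,
and a product in it is a monomial only if both factors are.
\end{itemize}

If $L$ is a weight and $L(r) = 0$,
the \emph{$L$-width} of $r$ is the difference between
the largest and the smallest value of $L$ on the prefixes of $r$.

\begin{lemma} \label{lem:fold}
The kernel of a maximal solution $h$ is the normal closure
of a cyclically reduced primitive element $r$.
If $h$ is erasing, then $r$ is an unknown.
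If $h$ is nonerasing and has length type $L$,
then the $L$-width of $r$ is less than $\sum L(z)$,
where $z$ runs over the distinct unknowns of $r$.
\end{lemma}

\begin{proof}
Free groups of finite rank are Hopfian,
so any primitive element of the kernel generates it normally.
Let $h$ be nonerasing, and let $\Xi'$ be a minimal set of unknowns
such that $h$ is not injective on $\langle \Xi' \rangle$.
Take the bouquet of directed loops labeled by $h(z)$, $z \in \Xi'$,
and let it have $k$ edges.
Apply Stallings folds \cite{St83}.
After at most $k-2$ folds, all homotopy equivalences,
there are two edges $e,e'$ with the same label and the same endpoints.
The loop $e e'^{-1}$ represents a primitive element $r$ of the kernel,
which involves all of $\Xi'$.

Measure the width of a loop by counting directed edges.
A fold of two edges $f,f'$ with a common origin and distinct ends
deletes the subpaths $(f^{-1}f')^{\pm 1}$ from a reduced loop
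and causes no other cancellation.
So it lowers the width by at most one,
and the same holds for folds at a common end.
The last loop has width one, so $r$ has width at most $k-1$.
\end{proof}

We write $G_h = \langle \Xi \mid r \rangle$ and $\lambda_h = [r]$.
The \emph{hyperplane of $h$} consists of the weights vanishing on $\lambda_h$.
It contains the length type of every $\theta \circ h$.
If $h$ is nonerasing, then $\lambda_h$ has coordinates of both signs.

The Fox derivative $\partial = (\partial_z)_{z \in \Xi}$ is defined by
$\partial(gg') = \partial g + g\,\partial g'$ and $\partial_z z' = \delta_{zz'}$.
For a word, $\partial_z$ is the sum of the prefixes
that precede the occurrences of $z$.
If $g$ is a product of conjugates $g_i r^{\pm1} g_i^{-1}$,
then over $\Z G_h$, and for any basis of $F$,
\begin{equation} \label{eq:fox}
 \partial g = \gamma\, \partial r, \qquad \gamma = \textstyle\sum \pm g_i .
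\end{equation}
By \cite{We72}, no terms cancel in $\partial r$.
Because $r$ is primitive, $\partial r$ is \emph{unimodular}:
its product with a suitable column is 1.

\begin{lemma} \label{lem:rank}
Let $E_i : u_i = v_i$ $(i = 1,2)$ be nontrivial equations.
If $L$ is in the hyperplane of a common maximal solution,
then they have the same solutions of rank $n-1$ and length type $L$.
If both $u_iv_i^{-1}$ are in the normal closure of one commutator,
then $\Sol_{n-1}(E_1) = \Sol_{n-1}(E_2)$.
\end{lemma}

\begin{proof}
The map $g \mapsto X^{L(g)}$ sends $\partial(u_iv_i^{-1})$
to the row of polynomials attached to $E_i$ and $L$ in \cite{Sa15}.
As in \eqref{eq:fox}, the two rows are proportional.
A length type of rank $n-1$ has at most one zero coordinate.
Under these conditions the equations have the same solutions of length type $L$
\cite[Theorem 3.7]{Sa15}.
\end{proof}

\emph{Until the end of Section~\ref{sect:order},
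$\HH$ is a set of four maximal solutions of a nontrivial equation,
with distinct hyperplanes,
$u = v$ is a shortest nontrivial equation satisfied by all of them,
and $w = uv^{-1}$.}

Since $[w]$ is a multiple of every $\lambda_h$, we have $[u] = [v]$.
By minimality,
\begin{equation} \label{eq:irr}
 \text{nonempty proper prefixes of $u$ and $v$ have different exponent vectors.}
\end{equation}
So $u$ and $v$ have different first letters and different last letters.
Every statement has a \emph{mirror} version, obtained by reversing all words.

We say that $h$ \emph{aligns} an occurrence of $z$ in $u$
with an occurrence of $z$ in $v$
if the prefixes before them have the same image.
By \eqref{eq:irr},
\emph{a pair of occurrences is aligned by at most one $h \in \HH$}.

Given a quotient $Q$ of $G_h$,
the \emph{level} of an occurrence is the image in $Q$ of the prefix before it.
Suppose that $z$ has an occurrence of level $g$ in $u$ or $v$,
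but $\partial_z w \in \Z G_h$ has no term of level $g$.
All terms of $\partial_z u$ and $\partial_z v$ are prefixes of $h(u)$,
so then \emph{$h$ aligns the first occurrences of $z$ of level $g$ in $u$ and $v$}.

We say that $h$ \emph{omits} $z$ if $z$ does not occur in $r$.
Then $\partial_z w = 0$,
and $h$ aligns the $i$th occurrences of $z$ for every $i$.
Hence an unknown of $u$ is omitted by at most one $h \in \HH$.

Let $Q$ be a quotient of $F$ and $L$ a weight.
Define $\omega_L(g) \in (\R Q)^n$ by replacing every term $\pm\pi$
of $\partial g$ by $\pm L(\pi)\pi$.
Suppose that $Q$ is a left-orderable quotient of $G_h$,
$h(g) = 1$, $L(\lambda_h) = 0$, and $\partial g = 0$ over $\Z Q$.
Then $\gamma$ in \eqref{eq:fox} vanishes in $\Z Q$, so the product rule gives
\begin{equation} \label{eq:area}
 \omega_L(g) \in \R Q \cdot \partial r .
\end{equation}
If $Q = 1$ and $[g] = 0$, then $(L,L') \mapsto L'(\omega_L(g))$
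is an alternating form,
the signed \emph{area} enclosed by the path $g$.

\section{The Form of a Solution} \label{sect:form}

In this section $h \in \HH$ is nonerasing, unless stated otherwise.

\begin{lemma} \label{lem:two}
There are unknowns $x,y$ and coprime $p,q \geq 1$ as follows.
Let $H$ be generated by the other unknowns.
Then $G_h = H * \langle c \rangle$,
and $x$ and $y$ are products of elements of $H$
and, respectively, $q$ and $p$ copies of $c$.
\end{lemma}

\begin{proof}
Grade $\Z G_h$ by a positive weight $L$ with $L(r) = 0$.
The lowest part of $\partial w$ consists of two terms, $1$ and $-1$,
in different coordinates.
By \eqref{eq:fox}, the lowest part of $\partial r$ also has just two terms.
So $L$ has its minimum at exactly one vertex of the cycle $r$.
These weights form a convex set, so the vertex does not depend on $L$.
The same is true of the maximum.
Thus the width of $r$ is a linear function
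of the nonnegative weights vanishing on $r$.

It follows that the inequality of Lemma~\ref{lem:fold} holds on an extreme ray
of the cone of those weights that are supported on the unknowns of $r$.
It fails for a weight supported on one unknown.
So it holds for a weight with $L(x) = q$, $L(y) = p$ and $L(H) = 0$,
where $p,q$ are coprime and $x,y$ have nonzero exponent sums in $r$.
The width is then at most $p+q-1$.

We finish by induction on $p+q$,
allowing $u,v$ to be distinct products of $x$, $y$ and elements of $H$.
The steps of sizes $q$ and $p$ turn $\{0,\dots,p+q-1\}$ into a single cycle.
The path $r$ winds around it and therefore uses every edge.
So the lowest parts of $\partial r$ and $\partial w$
have nonzero coordinates at both $x$ and $y$.
After canceling a common beginning, we can thus assume that
$u = Ax\cdots$ and $v = A'y\cdots$ with $A,A' \in H$.
Then these two lowest coordinates are monomials.

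If $p = q = 1$, it follows that $x$ and $y$ occur once in $r$,
with opposite signs, and we are done.
If $q > p$, change the basis by $x = A^{-1}A'yx'$.
Now $A'y$ is a common prefix of $u$ and $v$,
so the lowest degree of $\partial w$ rises by at least $p$.
By \eqref{eq:fox}, so does that of $\partial r$.
The highest point of $r$ does not rise,
so its new cyclically reduced form has width at most $(q-p)+p-1$.
The case $p > q$ is symmetric.
\end{proof}

If the first letters from $\{x,y\}$ in $u$ and $v$ were equal,
then the prefixes before them would be equal too, which is impossible.
So, naming $x$ and $y$ suitably, $u = Ax\cdots$ and $v = A'y\cdots$,
and the two sides end with $xB$ and $yB'$ in some order.
Here $A,A',B,B'$ are words without $x$ and $y$.

The following terminology applies to any pair $x,y$ with this property.
Put $X = AxB$ and $Y = A'yB'$.
Every word is a product of copies of $X$ and $Y$
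separated by elements of $H$, called \emph{gaps}.
An \emph{$(x,y)$-gap} is an element that can stand between $X$ and $Y$ in a word,
that is, $B^{-1}mA'^{-1}$ for a word $m \in H$.
The other three kinds are defined likewise.

\begin{lemma} \label{lem:gap}
A gap that can follow both $X$ and $Y$ has the form $mo^{-1}$,
where $m$ is a word and $o$ is a prefix of $A$ or $A'$.
If it can also precede both $X$ and $Y$,
then it is a word, or it is $o^{-1}$ and $o$ is also a suffix of $B$ or $B'$.
\end{lemma}

\begin{proof}
The gap has reduced forms $o_1^{-1}mo_2^{-1}$ and $o_3^{-1}m'o_4^{-1}$,
where $o_1$ is a suffix of $B$, $o_3$ is a suffix of $B'$,
and $o_2,o_4$ are prefixes of $A$ or $A'$.
Since $B,B'$ have no common nonempty suffix, $o_1$ or $o_3$ is empty.
The second claim follows by combining this with its mirror version.
\end{proof}

\begin{theorem} \label{thm:form}
There are nonempty words $\alpha,\beta$,
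an element $U \in F$ and coprime $p,q \geq 1$ such that
\begin{equation} \label{eq:pres}
 G_h = \langle \Xi, d \mid \alpha U = d^q,\ \beta U = d^p \rangle .
\end{equation}
The words $\alpha,\beta$ have the same first and last letters as $X,Y$,
respectively, and one of the following holds.
\begin{itemize}
\item[$(S)$] $p = q = 1$ and $U = 1$.
The unknown $x$ occurs only in $\alpha$, $y$ only in $\beta$,
and one of them occurs exactly once.
\item[$(T)$] $p,q \geq 2$, $\alpha = X$, $\beta = Y$ and $U \in H$.
Either $U$ is a word and $u,v$ begin with $\alpha U,\beta U$,
or $U = o^{-1}$, where $o$ is a prefix of one of $\alpha,\beta$
and a suffix of the other.
In the latter case $u,v$ begin with $\alpha,\beta$,
except possibly for a final $o$,
and $u = v$ is a consequence of the relation
$(\alpha U)^{p-1}\alpha = (\beta U)^{q-1}\beta$.
\item[$(T_x)$] $p > q \geq 2$, $X = \alpha U\alpha$, and $U = U'xU''$ is a word.
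The word $\beta$ does not contain $x$.
Either $p = q+1$ or $\beta = Y$.
The words $u,v$ begin with $\alpha U$ and $\beta U'x$.
\item[$(T_y)$] The symmetric counterpart of $(T_x)$.
\end{itemize}
The claims about $u,v$ hold for all words $Ax\cdots$ and $A'y\cdots$
with the same image under $h$.
Their mirror versions hold with the same $\alpha,\beta,U$.
\end{theorem}

\begin{proof}
Start with $p,q$ from Lemma~\ref{lem:two}.
After multiplying $c$ on both sides by elements of $H$,
the images of $X$ and $Y$ begin and end with $c$.
Let $\bx$, $\by$, $W$ be the sequences of elements of $H$
between consecutive $c$'s in the images of $X$, $Y$, $u$.
Then $\bx$ and $\by$ have lengths $q-1$ and $p-1$,
and they are prefixes and suffixes of $W$.
By symmetry, let $q \geq p$.

Let $p \geq 2$.
Reading $v$ gives $W_j = \by_{j \bmod p}$ for $j < p+q$, $p \nmid j$.
Reading $u$ gives $W_{q+i} = \by_i$ for $0 < i < p$.
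So all entries of $\by$ are equal to one element $V$,
and $\bx_j = V$ for $p \nmid j$.
The mirror argument gives $\bx_j = V$ for $p \nmid q-j$, hence for all $j$.
Thus $XV = d^q$ and $YV = d^p$ for $d = cV$,
and $V$ is the first and the last gap of both $u$ and $v$.
Apply Lemma~\ref{lem:gap}.
If $V$ is a word, we have $(T)$.
Otherwise $V = o^{-1}$, and up to symmetry there are two cases.

If $o$ is a prefix of $A$ and a suffix of $B'$,
then $V$ is not an $(x,y)$-gap.
The gaps other than $V$ match in $u$ and $v$.
Between them stand products $(YV)^i(XV)^jV^{-1}$ with equal values of $ip+jq$.
This gives $(T)$.

If $o$ is a prefix of $A$ and a suffix of $B$,
then $V$ is not a $(y,y)$-gap, so $v = YVX\cdots$.
Put $\alpha = o$, $\beta = Y$ and $X = oUo$.
Then $\alpha U = d^q$ and $\beta U = d^{p+q}$, which gives $(T_x)$.

Now let $p = 1$, and write $v = YV_1 \cdots YV_kX\cdots$.
Then $\bx$, followed by the first gap of $u$,
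is a prefix of $(V_1 \cdots V_k)^\omega$.
The defining relation is $X = Y\bx_1Y \cdots \bx_{q-1}Y$.
If all $\bx_j$ are $(y,y)$-gaps, we have $(S)$.
Otherwise $V = V_k$ occurs in $\bx$ and is not a $(y,y)$-gap.
By the mirror argument it is an $(x,y)$-gap, and
$\bx = (V_1\cdots V_k)^jV_1\cdots V_{k-1}$ with $j \geq 1$.
By Lemma~\ref{lem:gap}, $V = o^{-1}$,
where $o$ is a prefix of $A$ and a suffix of $B$.
Put $\alpha = o$, $\beta = YV_1\cdots V_{k-1}Y$, $X = oUo$ and $d = \beta V$.
Then $\alpha U = d^{j+1}$ and $\beta U = d^{j+2}$, which gives $(T_x)$.
\end{proof}

In type $(S)$, and in type $(T)$ with $U = o^{-1}$,
Adian's theorem shows that $u$ can be rewritten to $v$ by interchanging the words
$\tilde\alpha = (\alpha U)^{p-1}\alpha$ and $\tilde\beta = (\beta U)^{q-1}\beta$.
We call these the \emph{one-relation types}.

\begin{lemma} \label{lem:letters}
Every unknown of $\beta$ occurs in $v$ before the first $x$.
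Except in type $(T_x)$, so does every unknown of $U$.
\end{lemma}

\begin{proof}
Only the one-relation types need a proof.
Let $z$ occur in $\tilde\beta$.
If $z$ occurs in $A$,
then it comes first among $z,x$ in both $\tilde\alpha$ and $\tilde\beta$.
So rewriting preserves the property of $u$ that $z$ comes before $x$.
Otherwise, consider the last step performed at the very beginning of the word.
It produces the prefix $\tilde\beta$.
A later occurrence of $\tilde\alpha$ or $\tilde\beta$ cannot start
at or before the first $z$ of this prefix, so that part survives in $v$.
\end{proof}

\begin{lemma} \label{lem:plane}
The area form of $w$ is nonzero,
and the vectors $\lambda_h$, $h \in \HH$, span a plane $\Pi$.
\end{lemma}

\begin{proof}
By \eqref{eq:area}, the area form is $\lambda_h \wedge \mu_h$ for every $h$,
so it suffices to prove the first claim.
If some $h \in \HH$ erases $z$,
draw $u$ and $v$ in $\Z^2$ by counting $z$ and the other unknowns.
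By \eqref{eq:irr}, the paths meet only at their ends, so the area is nonzero.

Otherwise fix $h$ and draw the paths by counting $x$ and $y$.
It suffices to show that they do not cross.
Suppose that they do, and take the first common point
at which $u$ continues with $y$ and $v$ with $x$.
The preceding steps cannot be equal:
they would be aligned and preceded by equally many $x$'s,
contradicting \eqref{eq:irr}.
So they are $y$ in $u$ and $x$ in $v$,
and the gap at this point is both a $(y,y)$-gap and an $(x,x)$-gap.
By \eqref{eq:irr} it is not a word.
By Lemma~\ref{lem:gap} and symmetry,
we can assume that it is $o^{-1}$,
where $o$ is a prefix of $A$ and a suffix of $B'$.
Thus $u = u_1u_2$ and $v = v_1v_2$, where
\[
 [u_1o] = [v_1], \quad u_2 = A'y\cdots, \quad ov_2 = Ax\cdots,
 \quad h(u_2) = h(ov_2).
\]
We show that $h'(o)$ is a prefix of $h'(u_2)$ for every $h' \in \HH$.
Then all four solutions satisfy the shorter nontrivial equation $u_1o = v_1$,
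a contradiction.

We know that $h'(o)$ is a prefix of $h'(u) = h'(v)$.
If $h$ is not of a one-relation type,
then $v$ and $u_2$ both begin with $\beta$, or with $\beta U$ in type $(T_y)$.
The image of this prefix is at least as long as $h'(B')$, which is enough.

For the one-relation types, let $k$ be the length
of the longest common prefix of $h'(\tilde\alpha)$ and $h'(\tilde\beta)$.
Every rewriting step preserves the first $k$ letters of the image under $h'$,
and a step that is not at the beginning preserves the first $k+1$.
Since $h'(u) = h'(v)$,
one of $h'(\tilde\alpha)$, $h'(\tilde\beta)$ must be a prefix of the other.
So $k \geq |h'(o)|$, and the claim follows by rewriting $ov_2$ to $u_2$.
\end{proof}

\section{Comparing Solutions} \label{sect:compare}

The unknowns $x,y$ depend on the solution.
We now replace them by a pair that serves all four.
An unknown is \emph{unique} for $h$
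if it occurs exactly once in $\alpha$, $\beta$ and $U$ together.

\begin{lemma} \label{lem:ab}
There is an unknown $a$ of $u$ such that, for every nonerasing $h \in \HH$,
it does not occur in $\beta$,
and it occurs in $U$ only if $h$ has type $(T_x)$ and $a$ is unique for $h$.
\end{lemma}

\begin{proof}
Let $a_0$ be the unknown whose first occurrence in $v$ comes last.
By Lemma~\ref{lem:letters}, we can take $a = a_0$
unless $a_0$ occurs in $xU''$ for some $h$ of type $(T_x)$.
In that case we take $a = x$.

First we check that $v$ agrees with $\beta U$ up to the first $a_0$.
The first $X$ of $v$ is not aligned with an $X$ of $u$.
So the gap after it lies in $\bx$ or $\by$, or follows a $Y$ in $u$.
Hence it can follow $Y$,
and it has the form $mo^{-1}$ with $o$ a prefix of $\alpha U'$ or $A'$.
Thus $o$ has no more occurrences of $a_0$ than $\alpha$ has,
and it cannot cancel an $a_0$ from the part $U''$ of $X = \alpha U'xU''\alpha$.

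Let $h_1$ be a nonerasing solution, with data $x_1,\alpha_1,\beta_1,U_1$.
If $x_1 = x$, the claim is clear.

Suppose that $x_1$ appears in $v$ later than $x$.
Then $x_1$ occurs in $U''$, so on both sides the last $x$ precedes the last $x_1$.
The mirror version of Lemma~\ref{lem:letters} leaves only the possibility
that $h_1$ has type $(T_x)$ and $x$ occurs in $U_1'$.
Then $x$ does not occur in $\beta_1$ or $U_1''\alpha_1$.
It occurs only once in $\beta_1U_1'$, which is a prefix of $\beta U$.

Suppose that $x_1$ appears earlier.
Lemma~\ref{lem:letters} leaves only the possibility
that $h_1$ has type $(T_x)$ and $x$ occurs in $U_1''$.
Then the last $x_1$ precedes the last $x$,
so $x_1$ is not in $\beta$ and must be in $U'$.
Hence $x_1$ appears before $x$ in $u$, and $x$ is not in $\alpha_1$.
Finally, $U_1''$ is a factor of the suffix $U\alpha$ of one side,
so it contains $x$ only once.
\end{proof}

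Choose $b$ symmetrically.
A solution is \emph{degenerate} if it omits $a$ or $b$.
At most two members of $\HH$ are degenerate.
The others are nonerasing,
because $a \neq b$: no nonerasing solution can involve an unknown
that has the properties of both $a$ and $b$,
and at most two solutions are erasing,
as only a first letter of $u$ or $v$ can be erased.

Suppose that $h$ is nondegenerate and $a$ occurs in $U$.
Then $a$ can play the role of $x$ in Theorem~\ref{thm:form}.
We \emph{convert $h$ at $a$} by replacing
$(\alpha,\beta,U,p,q)$ with $(\alpha U\alpha,\beta,\alpha^{-1},p-q,q)$.
If $p-q = 1$, we instead use the single relation
$\alpha U\alpha = (\beta\alpha^{-1})^{q-1}\beta$, with $U = 1$ and $p = q = 1$.
Conversion at $b$ is symmetric.

Every nondegenerate solution now has a presentation \eqref{eq:pres}
in which $a$ occurs only in $\alpha$, say $s \geq 1$ times,
and $b$ only in $\beta$, say $t \geq 1$ times.
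It is \emph{simple} if $p = q = 1$ and \emph{composite} if $p,q \geq 2$.
The element $\alpha$ is a word unless $h$ is converted at $b$,
and symmetrically for $\beta$.
Theorem~\ref{thm:form} gives the following.
\begin{itemize}
\item[(M)] Every nondegenerate solution has a unique unknown called its \emph{marker}.
If $p > q$, the marker is in $\beta$, or it is in $U$ and $p = q+1$;
moreover, some unique unknown occurs in $\alpha$ or $U$.
The case $q > p$ is symmetric.
\item[(P)] Let $h$ be composite.
Either $U = U'U''$ is a word,
$u,v$ begin with $\alpha U',\beta U'$,
and they end with $U''\alpha, U''\beta$ in some order.
Or $U = o^{-1}$, where $o$ is a prefix of $\alpha$ or $\beta$
and a suffix of $\alpha$ or $\beta$;
then $u,v$ begin with $\alpha,\beta$, except possibly for a final $o$,
and the mirror statement holds.
\end{itemize}

Write $D_k = 1 + d + \dots + d^{k-1}$.
Differentiating \eqref{eq:pres} shows that every $g$ with $h(g) = 1$ satisfies
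$\partial g = \gamma_1\partial(\alpha U) + \gamma_2\partial(\beta U)$,
where $\gamma_1D_q + \gamma_2D_p = 0$.
The polynomials $D_p,D_q$ generate the unit ideal of $\Z[d]$.
So, up to a unit, $\partial r$ equals
\begin{equation} \label{eq:rho}
 \rho = D_p\,\partial(\alpha U) - D_q\,\partial(\beta U).
\end{equation}
In particular, $\rho_a = D_p\partial_a\alpha$ and $\rho_b = -D_q\partial_b\beta$.
For degenerate solutions we put $\rho = \partial r$.

From now on, $H$ is generated by the unknowns other than $a,b$.
For a nondegenerate $h$,
write $\alpha = Aa\cdots aB$ and $\beta = A'b\cdots bB'$,
displaying the first and last occurrences.
Put $\ba = AaB$, $\bb = A'bB'$ and $c = dU^{-1}$.
A \emph{string} is a product $V_0\ell_1V_1\cdots\ell_kV_k$
with letters $\ell_i \in \{\ba,\bb,c\}$ and gaps $V_i \in H$.
Prefixes and suffixes of strings refer to this form.
Equality in $G_h$ is denoted by $\equiv$.

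The next lemma is Adian's theorem with coefficients.
The proof follows Remmers \cite{Re80}.

\begin{lemma} \label{lem:adian}
Equivalent strings are connected by the steps
$\alpha \leftrightarrow (cU)^{q-1}c$ and $\beta \leftrightarrow (cU)^{p-1}c$.
In particular, they have the same initial gap and the same final gap.
\end{lemma}

\begin{proof}
The group $H$ embeds in $G_h$.
Take a diagram over $H$ for the equality, see \cite{Ho83},
with as few faces as possible.
Its directed edges are labeled by $\ba,\bb,c$,
its corners are labeled by elements of $H$,
and the product around each vertex is trivial.
Each face has one source corner and one sink corner, both labeled by 1.
At an interior source or sink,
an edge labeled by $\ba$ or $\bb$ would separate two faces
that are mirror images and can be canceled.
So there is no such vertex.

Suppose that a directed cycle of length $k$ encloses a disc
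with $n_0$ vertices, $n_1$ edges and $n_2$ faces.
Counting the corners between an incoming and an outgoing edge gives
$2n_1 - k - 2n_2 \geq 2(n_0-k) + k$, contrary to Euler's formula.
So the diagram is a plane acyclic graph with one source and one sink,
both on the boundary.
Its faces can therefore be swept one at a time
from one boundary path to the other.
\end{proof}

Applied to $u \equiv v$, the lemma shows that
$u = Aa\cdots$ and $v = A'b\cdots$, and that the sides end with $aB$ and $bB'$.
So $\ba$ and $\bb$ do not depend on $h$,
and Lemma~\ref{lem:gap} applies to $a,b$.
Since $a,b$ first appear in different orders in $u$ and $v$,
no solution omits both.

The unknowns of $A,A',B,B'$ are called \emph{outer}.
Other unknowns occur in gaps only positively.
If a unique unknown in $\alpha$ is outer,
then its exponent sum is $-1$ in every gap inside $\alpha$,
and 0 in $U$ and in the gaps of $\beta$.

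Let $P$ be the prefix of the string $u$ before its first $\bb$,
and $P'$ the prefix of $v$ before its first $\ba$.
Define
\[
 \hat\alpha = (\alpha U)^{\lceil p/q\rceil-1}\alpha, \quad
 \hat\beta = (\beta U)^{\lceil q/p\rceil-1}\beta, \quad
 \hat s = \lceil p/q\rceil s, \quad \hat t = \lceil q/p\rceil t .
\]

\begin{lemma} \label{lem:period}
The strings $\hat\alpha$ and $\hat\beta$ are prefixes of $P^\omega$ and $P'^\omega$.
If $h$ is simple, they are followed there by the same gap.
\end{lemma}

\begin{proof}
For a string $S$ beginning with $\ba$,
let $P(S)$ be its prefix before the first other letter,
or $S$ itself if there is none.
We claim that
\begin{equation} \label{eq:period}
 \begin{minipage}{0.85\textwidth}
 if $S$ is equivalent to a string beginning with another letter,
 then $S \equiv \alpha V\cdots$ for a gap $V$
 such that $\alpha V$ is a prefix of $P(S)^\omega$.
 \end{minipage}
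\end{equation}
The last step that involves the first letter produces a prefix $\alpha V$.
Later steps change $P(S)$ only
from some $R$ to $R\alpha\cdots$, or back.
They preserve the claim,
because $\alpha V$ is a prefix of $R^\omega$
if and only if it is a prefix of $R\alpha$.
This proves the lemma for simple $h$;
the two gaps are equal by cancellation.
It also proves the claim on $\hat\alpha$ when $p < q$.

Let $p > q$.
Suppose that $u = (\alpha U)^jS$, where $jq < p$ and $S$ begins with $\ba$.
Since $u \equiv \beta\cdots$, cancellation gives
$S \equiv (cU)^{p-jq-1}c\cdots$, so \eqref{eq:period} applies to $S$.
If $(j+1)q > p$, we are done.
Otherwise $S \equiv \alpha US'$ with $S' \equiv c\cdots$.
It suffices to show that $S$ begins with $\alpha U$,
for then either $P = (\alpha U)^{j+1}$ or we can increase $j$.

If it does not, then $\alpha = P(S)o = oU\alpha'$
for strings $o,\alpha'$ beginning and ending with $\ba$.
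The rest of $S$ after $P(S)$ begins with $\bb$ and is equivalent to $oUS'$.
By \eqref{eq:period}, $oUS' \equiv \alpha\cdots$, so $S' \equiv \alpha'\cdots$.
By \eqref{eq:period} again, $\alpha'$ is a prefix of $\alpha$.
Thus $o$ and $\alpha'$ both occur twice in $\alpha$,
and $U$ is a gap inside $\alpha$.
No unknown of $\alpha$ or $U$ can then be unique, contrary to (M).
The claim on $\hat\beta$ is symmetric.
\end{proof}

By the lemma and its mirror version,
among the strings $\alpha,\hat\alpha$ of all nondegenerate solutions
\emph{every shorter one is a prefix and a suffix of every longer one}.
The same holds for $\beta,\hat\beta$.
If $p > q$, then $\alpha U$ is not a proper power, by (M).
So, using primes for the data of a solution $h'$,
\begin{equation} \label{eq:phase}
 s \leq s' \leq \hat s \quad\Longrightarrow\quad \alpha' \in (\alpha U)^*\alpha .
\end{equation}

For nondegenerate solutions we make the following definitions.
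\begin{itemize}
\item $h \preceq h'$ if $s \geq \hat s'$ and $\hat t \leq t'$.
\item $h'$ is \emph{inside} $h$ if $s' < \hat s$ and $t' < \hat t$.
\item $h$ is a \emph{member of the family} $(\alpha_*,\beta_*,U_*)$
if it is composite with this triple,
or simple with $(\alpha,\beta)$ equal to
$((\alpha_*U_*)^i\alpha_*,\beta_*)$ or $(\alpha_*,(\beta_*U_*)^i\beta_*)$
for some $i \geq 0$.
Two members of one family are \emph{tied}.
\end{itemize}
In a torsion-free common quotient of the groups of two tied solutions,
we have $\alpha_*U_* = \beta_*U_* = 1$.

\begin{lemma} \label{lem:compare}
Let $h,h'$ be distinct and nondegenerate.
\begin{enumerate}[(a)]
\item If $s' < s$, an unknown of $\alpha$ that is unique for $h$
does not occur in $\alpha'$.
\item If $h'$ is inside $h$, then $h'$ omits the marker of $h$,
and all unknowns of $\alpha',\beta',U'$ occur in $\alpha$, $\beta$ or $U$.
\item If $h,h'$ are incomparable and neither is inside the other,
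then they are tied, one of them is composite,
and they involve the same unknowns.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The string $\alpha'$ occurs twice in $\alpha$,
so only an outer unknown $z$ could be a counterexample.
By mirror symmetry, let it occur in $B$.
Then $z$ has exponent sum $-1$ in the gap following $\alpha'$ in $P^\omega$.
If $h'$ is simple, this gap also follows a $\bb$ in $v$.
If $h'$ is composite, then by (P) the occurrence of $z$ in $\alpha'$
is present in $u$.
In both cases the exponent sum is nonnegative, a contradiction.

(b) The strings $\alpha',\beta'$ are proper prefixes and suffixes
of $\hat\alpha,\hat\beta$.
By (P), an unknown of $U'$ that is not outer
occurs in both $\hat\alpha$ and $\hat\beta$.
This gives the second claim.
If the marker is in $\alpha$ or $\beta$,
it is not in $\alpha'$ or $\beta'$ by (M) and (a).
If it is in $U$ and $p > q$, then $\hat s = 2s$,
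so $s' \leq s$ by \eqref{eq:phase}, and the same follows.
Thus the marker is not outer.
It is absent from $\hat\alpha$ or $\hat\beta$, and hence from $U'$.

(c) By the definitions and symmetry,
we can assume that $s' < \hat s$ and $s < \hat s'$.
Then $t = \hat t = t' = \hat t'$.
Let $s \leq s'$.
Then $p > q$, and $\alpha' = (\alpha U)^j\alpha$ by \eqref{eq:phase}.
If $h'$ is simple, then $j \geq 1$.
Otherwise $p' > q'$, so $U' = U$ by Lemma~\ref{lem:period},
and $j = 0$ because $\alpha'U'$ is not a proper power.
\end{proof}

\section{One Solution Inside Another} \label{sect:inside}

\begin{theorem} \label{thm:inside}
If $h_0 \in \HH$ is inside another solution,
then the other three solutions are members of one family.
\end{theorem}

The proof takes up this section.
Data of $h_i$ carry the index $i$.
A \emph{container} is a solution that has $h_0$ inside it.
Given a container $h_1$ with marker $z$, we use the following notation.

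The unknown $z$ is omitted by $h_0$, and by no other solution.
Write $u = u_0z\cdots$ and $v = v_0z\cdots$ at its first occurrences,
so that $h_0(u_0) = h_0(v_0)$.
Choose a weight $\sigma$ supported on $a,b,z$
that is positive on $a,b$ and vanishes on $\lambda_0,\lambda_1$.
It vanishes on $\Pi$, so it grades all four group rings.
Levels with respect to $\sigma$ are called \emph{heights},
and $\tp_e(S)$ is the largest height of an unknown $e$ in $S$.
Put $\iota = \sigma(u_0) = \sigma(v_0)$.

A solution is \emph{$e$-low} if the degree of $\partial_e w$ in its group ring
is less than the largest height of $e$ in $u$ and $v$.
At most one solution is $e$-low, and $h_0$ is $z$-low.

\begin{lemma} \label{lem:family}
Theorem~\ref{thm:inside} holds if some container $h_1$ is a member
of a family $(\alpha_*,\beta_*,U_*)$ with the following properties:
the marker $z$ occurs once in $U_*$ and not in $\alpha_*,\beta_*$;
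the strings $u,v$ begin with $\alpha_*U_*,\beta_*U_*$
and end with $U_*\alpha_*,U_*\beta_*$ in some order;
$h_0(\alpha_*) = h_0(\beta_*)$; and $s_0 < s_*$, $t_0 < t_*$.
\end{lemma}

\begin{proof}
We have $\sigma(\alpha_*) = \sigma(\beta_*) = \iota = -\sigma(z)$.
Call a segment between consecutive $z$'s \emph{short}
if its weight is less than $\iota$.
For $h_1$ we have $\sigma(c) = \iota$,
so the steps of Lemma~\ref{lem:adian} neither create nor alter short segments.
Hence $h_1$ aligns the $z$'s that begin the first short segments of $u$ and $v$.
So does $h_0$.
Therefore there are no short segments,
and the heights of the $z$'s are nondecreasing
in $u$, $v$, $P^\omega$ and $P'^\omega$.

By Lemma~\ref{lem:gap}, $U_*$ is a word.
So $\Pi$ is spanned by the nonnegative vectors
$[\alpha_*U_*]$ and $[\beta_*U_*]$, each involving at least two unknowns.
A degenerate solution would have $\lambda$ proportional to one of them,
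so there is none.

Let $h \ne h_0$, and suppose that $s < s_*$.
If $p \geq q$, then $z$ is not in $\hat\alpha$, so it is in $\beta$.
Then $\beta$ begins with $\beta_*U_*$ and ends with $U_*\beta_*$,
so $\sigma(\beta) \geq \iota$.
But $\sigma(\beta) = (p/q)\sigma(\alpha) < \iota$,
because $s < s_*$ and $\hat s \leq s_*$.
If $p < q$, then $z$ is in the prefix $\beta U\beta$ of $P'^\omega$.
So $\sigma(\beta) \geq \iota$ and $\sigma(\beta U) \geq 0$,
and hence $\sigma(\alpha) \geq \sigma(\beta) \geq \iota$,
again a contradiction.

Thus $s \geq s_*$, and symmetrically $t \geq t_*$.
If both are equalities, then $h$ is composite with $U = U_*$.
Let $t > t_*$.
The solution $h$ is a container, so $h_0$ omits its marker $z'$.
Then $z'$ occurs equally often in $\alpha_*$ and $\beta_*$, hence in neither.
It must occur in $U_*$, and so in $\beta$.
Since it is unique, $\beta = \beta_*U_*\beta_*$ and $\hat\alpha = \alpha_*$.
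By (M), $h$ is simple.
The case $s > s_*$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inside}]
If a container has its marker in $U$,
then $h_0(\alpha) = h_0(\beta)$ by Theorem~\ref{thm:form}.
By cancellation in $G_{h_0}$,
the gaps after $\alpha$ in $u$ and after $\beta$ in $v$ are equal,
so both are $U$.
The mirror statement holds too, and Lemma~\ref{lem:family} applies.
So assume that there is no such container.

Call $h \ne h_0$ \emph{late} if it omits $a$, or $h_0 \preceq h$,
or it is a container with its marker in $\beta$.
Define \emph{early} symmetrically.
By Lemma~\ref{lem:compare}, every $h \ne h_0$ is early or late,
since otherwise it would omit the marker of a container.

Late containers are pairwise comparable.
Indeed, if one were inside another, a marker would be omitted twice.
If a composite one were tied to another solution, then $[\alpha U] \in \Pi$.
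This vector has zero coordinate at the marker,
so it would be proportional to $\lambda_0$, although it contains $a$ and not $b$.

Suppose that there is a late container,
and let $h_1$ be the first one in the order $\preceq$.
Put $\ell(h) = ps/q$.

\emph{Claim 1. Every other late solution $h$ is $a$-low.}

We can assume that $h$ is nondegenerate.
If $h_0 \preceq h$, then $\ell(h) \leq \hat s \leq s_0 < \ell(h_1)$
by \eqref{eq:phase}.
If $h$ is a container, then $\ell(h) \leq \hat s \leq s_1 \leq \ell(h_1)$.
Equality would mean that $h,h_1$ are simple, $\alpha = \alpha_1$ and $t_1 < t$.
Then both $h_0$ and $h_1$ would omit the marker of $h$,
by Lemma~\ref{lem:compare}.
So $\ell(h) < \ell(h_1)$ in both cases.
By (P) and Lemma~\ref{lem:period}, $z$ is not in $\alpha$ or $U$.
Now \eqref{eq:rho} gives
\[
 \deg\partial_aw - \deg\partial_zw = (\ell(h)-1)\sigma(a) - \tp_z(\beta).
\]
Here $\tp_z(\beta) \geq \iota$, with equality for $h_1$.
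Neither solution is $z$-low, so the claim follows.

\emph{Claim 2. Every early solution $h$ that is not a container is $b$-low.
If there is any early solution, then $u_0$ does not contain $b$.}

Since $z$ is in $\beta_1$, the word $v_0$ does not contain $a$.
Let it contain $b$ exactly $t_*$ times.
The vector $[u_0]-[v_0]$ is a nonzero integer multiple of $\lambda_0$,
so $t_* \geq q_0t_0$.
If $t_* = t_0$, then $u_0$ contains no $b$ and exactly $s_0$ copies of $a$.
This would put $z$ in $\hat\alpha_1$.
So $t_* > t_0$, and the mirror statement also holds.

If $h$ omits $b$, it is $b$-low and $h(P) = 1$.
By the Freiheitssatz, $z$ occurs in $P$, so $u_0$ contains no $b$.
If $h \preceq h_0$, then $\hat t \leq t_0$.
So $z$ is not in $\beta$ or, by (P), in $U$, and it must be in $\alpha$.
Again $u_0$ contains no $b$, and
\[
 \deg\partial_bw - \deg\partial_zw \leq (t_0-1)\sigma(b) - \iota .
\]
For $h_1$ this difference is at least $(t_*-1)\sigma(b) - \iota$,
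so $h$ is $b$-low.

Finally, let $h$ be an early container with marker $z'$.
Since $h_0$ omits $z$ and $z'$,
they first appear in the same order in $u$ and $v$.
If $z$ does not come after $z'$, it is in $\alpha$.
If it comes after $z'$, it is not in $\hat\beta$, so again it is in $\alpha$.
This proves the claim.
By symmetry, $z'$ is in $\beta_1$.

We can assume that at least two solutions are late.
One of them is a container:
otherwise there is an early container,
and both are $a$-low by the symmetric form of Claim 2.
By Claim 1, there are exactly two late solutions,
one of which is $a$-low, and one early solution $h_-$.

Let $\theta(h)$ be the value of $\deg\partial_bw - \deg\partial_aw$ for $h$.
Let $u_0$ contain $a$ exactly $s_*$ times.
Applying \eqref{eq:fox} to $u_0v_0^{-1}$, and using \eqref{eq:rho}, we get
\begin{align*}
 \theta(h_0) &= \tp_b(v_0) - (s_*-1)\sigma(a) \\
 &\leq \tp_b(\beta_1) - (\ell(h_1)-1)\sigma(a) = \theta(h_1).
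\end{align*}
If $h_-$ is a container,
the same comparison with the prefixes before its marker
gives $\theta(h_-) \leq \theta(h_0)$.
So if $\theta(h_0) < \theta(h_1)$, then both $h_0$ and $h_-$ are $b$-low,
which is impossible.

Hence $\ell(h_1) = s_* \geq \hat s_1$.
This means that $h_1$ is simple and $s_1 = s_*$.
Write $\beta_1 = \beta_*U_*\beta_{**}$, where $U_*$ is the gap containing $z$.
From $h_0(u_0) = h_0(v_0)$ and Lemma~\ref{lem:adian}
we get $h_0(\alpha_1) = h_0(\beta_*)$.
By cancellation, $U_*$ follows $\alpha_1$ in $u$.
The mirror argument gives $h_0(\alpha_1) = h_0(\beta_{**})$,
so $\beta_* = \beta_{**}$ by the Freiheitssatz.
Lemma~\ref{lem:family} now applies to $(\alpha_1,\beta_*,U_*)$.
\end{proof}

\section{Ordered Solutions} \label{sect:order}

For $\HH' \subseteq \HH$, let $Q(\HH')$ be the largest left-orderable quotient
of $F$ that factors through every $G_h$, $h \in \HH'$.
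It maps onto $\Z^n/(\Pi \cap \Z^n)$.
Let $Q$ be such a group with a left order $\leq$, and take levels in $Q$.
We compare levels by the associated right order:
$g \sqsubseteq g'$ means $gg'^{-1} \leq 1$.
Every argument can also be applied to the reversed order.

Two nondegenerate solutions in $\HH'$ are \emph{matched} in $Q$ if
\begin{itemize}
\item the element $d$ of each composite one is trivial in $Q$,
\item the levels of $a$ in $\alpha$ and in $\alpha'$
have the same maximum $f_a$ and the same minimum,
\item the levels of $b$ in $\beta$ and in $\beta'$
have the same maximum $f_b$ and the same minimum.
\end{itemize}
Tied solutions are always matched.
For matched solutions, $\alpha\alpha'^{-1} = 1$ in $Q$.
Indeed, if $s > s'$, then $g = \alpha\alpha'^{-1}$ satisfies $gf_a \sqsubseteq f_a$,
so $g \leq 1$, and the reversed order gives $g \geq 1$.
Likewise $\beta\beta'^{-1} = 1$.

A path or a vector in $(\R Q)^n$ is \emph{narrow}
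if its levels of $a$ and $b$ lie between the above minima and maxima.
We will use the following observation.
Suppose that the $a$-coordinate of $\xi$ reaches both the minimum and the maximum,
or goes beyond them.
Then
\begin{equation} \label{eq:scalar}
 \delta \in \R Q \text{ and } \delta\xi \text{ is narrow}
 \quad\Longrightarrow\quad \delta \in \R .
\end{equation}
Indeed, the $\leq$-largest term of $\delta\xi_af_a^{-1}$
is at least the largest term of $\delta$, which is therefore at most 1.
Then reverse the order.
The same holds for $b$.

\begin{lemma} \label{lem:cut}
Let $h,h'$ be matched,
and let $u',v'$ be strings without $c$ that are equal in $G_h$ and in $G_{h'}$.
Then $u'v'^{-1}$ is a product of conjugates of narrow paths
that are trivial in both groups.
\end{lemma}

\begin{proof}
We use induction on the number of $c$'s in the expansion of $u'$ for $h$.
After canceling, we can assume that $u'$ begins with $\ba$ and $v'$ with $\bb$.
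Let $\alpha_<$ be the prefix of $\alpha$ before the first $\ba$ of level $f_a$,
and define $\beta_<$ similarly.
These are the same for $h$ and $h'$.

The \emph{anchor} of a letter preceded by the string $\pi$ is
$\pi\alpha_<^{-1}$, $\pi\beta_<^{-1}$ or $\pi$,
according as the letter is $\ba$, $\bb$ or $c$.
In any string, mark the first letter whose anchor has the $\leq$-largest image in $Q$.
In each side of each rewriting rule, the marked letter has anchor 1.
So rewriting preserves the anchor of the marked letter as an element of $G_h$.
The same holds for $h'$.
Let $u_1,v_1$ be the prefixes of $u',v'$ before the marked letters.

If the marked letters are equal,
then $u_1 = v_1$ in both groups, and the equation splits into two shorter ones.
Otherwise, interchanging the sides if necessary,
$u' = u_1\ba u_2$, $v' = v_1\bb v_2$,
and $u_1\alpha_<^{-1} = v_1\beta_<^{-1}$ in both groups.
At some point of the rewriting for $h$ the marked letter is $c$.
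So this anchor is equivalent to a string $\pi$.

Suppose that $\pi \ne 1$.
Cancel the longest common suffixes in
$u_1 \equiv \pi\alpha_<$ and $v_1 \equiv \pi\beta_<$
to get $u_3 \equiv \pi o$ and $v_3 \equiv \pi o'$.
We show below that $o$ or $o'$ is empty.
Then $u'v'^{-1}$ is a product of conjugates of the elements
corresponding to the two shorter equations
\[
 u_3o' = v_3o, \qquad \alpha_<\ba u_2 = \beta_<\bb v_2 ,
\]
and both hold in both groups.
So the induction applies unless $\pi = 1$.
If $\pi = 1$ for both the order and its reverse, then $u'$ and $v'$ are narrow.

It remains to exclude the case where $o$ and $o'$ are nonempty.
Then $o$ ends with $\ba$ and $u_3$ with $\bb$.
By the mirror version of \eqref{eq:period},
$o$ is a suffix of $\alpha$ and $\pi o \equiv \cdots\alpha$.
The same holds for $o'$ and $\beta$.
By cancellation, $\pi \equiv \pi'V$,
where $V$ is a gap inside both $\alpha$ and $\beta$,
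and $\pi'$ is equivalent to strings ending with $\ba$ and with $\bb$.
Applying the mirror version of \eqref{eq:period} to $\cdots\bb Vo$
shows that $\alpha$ is a suffix of a power of $Vo$.
So every gap inside $\alpha$ is $V$ or lies in $o$,
and $o$ occurs twice in $\alpha$.
Hence the marker of $h$ is not in $\alpha$.
Symmetrically it is not in $\beta$, so it is in $U$.
Let $p > q$, say.
Then $\pi o \equiv \cdots\beta \equiv \cdots U\alpha$.
But also $\pi o \equiv \cdots\alpha Vo$,
which ends with $\alpha$ preceded by a gap occurring inside $\alpha$.
So $U$ occurs inside $\alpha$, a contradiction.
\end{proof}

A set of solutions is \emph{rigid} if there is a commutator in $F$
whose normal closure contains $u'v'^{-1}$
for every equation $u' = v'$ satisfied by all of them.

\begin{lemma} \label{lem:rigid}
Let $h,h'$ be matched in $Q = Q(\HH')$, and let them be tied or comparable.
Suppose that the vectors $\rho$ of all solutions in $\HH'$
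lie in $\R Q\rho + \R Q\rho'$.
Then every narrow cycle in the Cayley graph of $Q$ lies in $\R\rho + \R\rho'$.
Any two solutions that are matched with the same minima and maxima as $h,h'$
form a rigid set.
In particular, tied pairs are rigid.
\end{lemma}

\begin{proof}
Let $m_a$ and $m_b$ be the numbers of occurrences of level $f_a$ in $\alpha$
and of level $f_b$ in $\beta$.
The coefficients of $\rho$ at these levels are $(pm_a,-qm_b)$.
We check that the two such pairs are not proportional.
For tied solutions this is clear, as their hyperplanes differ.
If $h \preceq h'$, then $m_a \geq \lceil p'/q'\rceil m_a'$
and $m_b' \geq \lceil q/p\rceil m_b$,
so $pm_a \cdot q'm_b' \geq p'm_a' \cdot qm_b$.
This is strict if one of the solutions is composite.
If both are simple, then $\alpha'$ occurs twice in $\alpha$ at the same level,
or $\beta$ occurs twice in $\beta'$ at the same level, and it is again strict.

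Let $K$ be the kernel of $F \to Q$.
The map $\partial$ identifies $K/[K,K]$ with the cycles of the Cayley graph.
Divide this module by the vectors $\rho$ of the solutions in $\HH'$,
and then by its torsion.
This defines a left-orderable extension of $Q$,
so by the maximality of $Q$ the resulting module is zero.
Thus every cycle has the form $\delta\rho + \delta'\rho'$.
Let $g$ be the $\leq$-largest element in the supports of $\delta$ and $\delta'$.
By the first paragraph, the cycle has a term of level $gf_a$ at $a$
or of level $gf_b$ at $b$.
If the cycle is narrow, then $g \leq 1$.
Reversing the order gives $\delta,\delta' \in \R$.

So the narrow closed paths at 1 form a free subgroup $J$ of rank two,
whose abelianization embeds in $\Z^n$.
The paths given by Lemma~\ref{lem:cut} have exponent vector zero.
They therefore lie in $[J,J]$, the normal closure in $J$ of one commutator.
For the last claim, take $\HH' = \{h,h'\}$.
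\end{proof}

In the next three lemmas we assume that no solution is inside another.
By Lemma~\ref{lem:compare}, and because every tournament has a Hamiltonian path,
we can list $\HH$ as $h_1,h_2,h_3,h_4$ in the following way.
A solution omitting $b$ comes first, one omitting $a$ comes last,
and consecutive nondegenerate solutions are tied
or satisfy $h_i \preceq h_{i+1}$.
We write $\rho^{(i)}$ for the vector $\rho$ of $h_i$.

\begin{lemma} \label{lem:middle}
The solutions $h_2,h_3$ are matched in $Q(\HH)$.
\end{lemma}

\begin{proof}
For a nondegenerate $h_i$,
let $f_i$ be the $\sqsubseteq$-largest of the elements $d^j\pi$,
where $\pi$ is a level of $a$ in $\alpha$ and $0 \leq j \leq \max(p-q,0)$.
Define $g_i$ symmetrically for $b$.
If $d \leq 1$, the maximum is attained at $j = 0$.
If $d > 1$, then $d^j\pi$ increases strictly with $j$.
For $p > q$, the last copy of $\alpha$ in $\hat\alpha$ starts at level $d^{j}$,
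where $j = (\lceil p/q\rceil-1)q > p-q$.
So if $h_i \preceq h_{i+1}$,
and $\tp$ now denotes the $\sqsubseteq$-largest level, then
\begin{equation} \label{eq:mono}
\begin{split}
 f_{i+1} &\sqsubseteq \tp_a(\hat\alpha_{i+1}) \sqsubseteq \tp_a(\alpha_i)
   \sqsubseteq f_i, \\
 g_i &\sqsubseteq \tp_b(\hat\beta_i) \sqsubseteq \tp_b(\beta_{i+1})
   \sqsubseteq g_{i+1}.
\end{split}
\end{equation}
One of these inequalities is strict if either solution is composite with $d > 1$.
For tied solutions, $f_i = f_{i+1}$ and $g_i = g_{i+1}$.

Let $M_a(f)$ be the $\leq$-maximum of $\pi f^{-1}$
over the levels $\pi$ of $a$ in $u$ and $v$.
It is strictly decreasing in $f$ with respect to $\sqsubseteq$.
Define $M_b$ similarly.
We claim that $M_a(f_i) = M_b(g_i)$ for $i = 2,3$.

Suppose that $M_b(g_i) > M_a(f_i)$, and let $j \in \{1,2\}$.
If $h_j$ is nondegenerate, write $\partial w = \gamma\rho^{(j)}$.
By \eqref{eq:rho}, every term of $\partial_bw$ has a level $ed_j^k\pi$,
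where $e$ is the level of a term of $\gamma$,
$0 \leq k < \min(p_j,q_j)$, and $\pi \sqsubseteq g_j \sqsubseteq g_i$.
The level $d_j^kf_j$ occurs in $\rho^{(j)}_a$,
and the largest level in the product $\gamma\rho^{(j)}_af_i^{-1}$ does not cancel.
Hence
\[
 ed_j^k\pi g_i^{-1} \leq ed_j^k \leq ed_j^kf_jf_i^{-1} \leq M_a(f_i) < M_b(g_i).
\]
So $\partial_bw$ has no term of level $M_b(g_i)g_i$ for $h_j$.
This is also true if $h_j$ omits $b$.
Thus $h_1$ and $h_2$ align the same pair of occurrences, a contradiction.
The opposite inequality is excluded by $h_3$ and $h_4$.

Now $M_a(f_2) \leq M_a(f_3) = M_b(g_3) \leq M_b(g_2) = M_a(f_2)$.
So $h_2,h_3$ are tied, or equality holds throughout \eqref{eq:mono} for $i = 2$.
Together with the same fact for the reversed order, this proves the lemma.
\end{proof}

From now on, let $\HH'$ be the set of nondegenerate solutions
if $h_2,h_3$ are tied, and let $\HH' = \HH$ otherwise.
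Put $Q = Q(\HH')$.
In both cases $h_2,h_3$ are matched in $Q$.

We record two observations for the case where $h_1$ omits $b$.
They concern the solutions $h_2,h_3$.
\begin{itemize}
\item[(E)] Let $\alpha_*$ be a word that is a string
beginning and ending with $\ba$ and containing no $\bb$.
Suppose that $g = 1$ in $Q$,
where either $g = \alpha_*\alpha^{-1}$ for a proper prefix and suffix $\alpha$,
or $g = \alpha_*U$ for a composite solution
that has $\alpha = \alpha_*$ and is not converted at $b$.
Then $[g]$ is a nonnegative multiple of $\pm\lambda_1$, so $h_1$ erases $a$.
It follows that $g$ is conjugate to a power of $a$,
and that the $a$'s of $\alpha_*$ are consecutive.
So they all have the same level.
\item[(C)] Suppose that one of the two solutions is converted at $b$
from the triple $(\alpha^\circ,\beta^\circ,U^\circ)$.
It is a member of the family $(\alpha^\circ,\bb,(\beta^\circ)^{-1})$,
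and $P = \alpha^\circ(\beta^\circ)^{-1}$.
The last gap of $P$ is not an $(a,a)$-gap.
Since $h_1(P) = 1$, the exponent vector of the word $\beta^\circ U^\circ$,
which contains $b$ but not $a$, lies in $\Pi$.
If $h_1 \in \HH'$, then $P = \beta^\circ U^\circ = 1$ in $Q$.
\end{itemize}

\begin{lemma} \label{lem:divide}
If $h_1 \in \HH'$,
there are nonzero reals $k_2,k_3$ and an element $\delta \in \R Q$ such that
$k_2\rho^{(2)} + k_3\rho^{(3)} = \delta\rho^{(1)}$.
\end{lemma}

\begin{proof}
Write $w = \prod e_jw_je_j^{-1}$ by Lemma~\ref{lem:cut} for $h_2,h_3$.
Over $\R Q$, the vector $\partial w_j$ is a narrow multiple of $\rho^{(2)}$.
By \eqref{eq:scalar} and $[w_j] = 0$, it is zero.
By \eqref{eq:area} and \eqref{eq:scalar},
$\omega_L(w_j) \in \R\rho^{(i)}$ whenever $i \in \{2,3\}$ and $L(\lambda_i) = 0$.
By linearity, $\omega_L(w_j) \in \R\rho^{(2)} + \R\rho^{(3)}$ for every $L$.
The coefficients can be read from the area form of $w_j$,
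which is a multiple of $\lambda_2 \wedge \lambda_3$.
So there are reals $n_j$ such that
\[
 \omega_L(w) = \Big(\sum n_je_j\Big)\xi, \qquad
 \xi = L(\lambda_2)\rho^{(3)} - L(\lambda_3)\rho^{(2)} .
\]
By Lemma~\ref{lem:plane}, $\sum n_j \ne 0$.
Choose $L$ vanishing on $\lambda_1$ but not on $\Pi$.
By \eqref{eq:area}, $\omega_L(w) = \gamma\rho^{(1)}$ for some $\gamma$.
Take a column $\eta$ with $\rho^{(1)}\eta = 1$.
Then $\gamma = (\sum n_je_j)\xi\eta$,
and cancellation gives $\xi = (\xi\eta)\rho^{(1)}$.
\end{proof}

\begin{lemma} \label{lem:span}
The element $\delta$ is a monomial.
If $h_1$ is nondegenerate, then $\delta \in \R$,
and $h_1,h_2$ satisfy the first two conditions for being matched.
\end{lemma}

\begin{proof}
If $h_1$ is nondegenerate,
the levels of $a$ in $\alpha_1$ include those in $\alpha_2$.
So $\delta \in \R$ by \eqref{eq:scalar}.
Then $\rho^{(1)}$ is narrow, and the rest follows from \eqref{eq:rho}.

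Let $h_1$ omit $b$; then $h_2,h_3$ are not tied.
It suffices to find a coordinate of
$\xi = k_2\rho^{(2)} + k_3\rho^{(3)}$ that is a nonzero monomial.
Note that $\xi_a \ne 0$, because $\lambda_1$ has a nonzero $a$-coordinate.

Let $\alpha_* = \alpha^\circ$ in the situation (C),
and $\alpha_* = \alpha_2$ otherwise.
Consider those of $h_2,h_3$ that are not converted at $b$.
Their words $\alpha$ are prefixes and suffixes of $\alpha_*$,
with the same extreme levels.
If one of them is composite or has $\alpha \ne \alpha_*$,
then $\xi_a$ is a monomial by (E).

Otherwise, since $h_2,h_3$ are distinct and not tied, we have $t_2 < t_3$.
So $h_3$ is simple, with $\alpha_3 = \alpha_*$.
Let $z$ be its marker.
If $z$ is in $\beta_3$, then $h_2$ omits it by Lemma~\ref{lem:compare}(a),
and $\xi_z$ is a nonzero monomial.
If $z$ is in $\alpha_*$, then $\xi_z = k\,\partial_z\alpha_*$
and $\xi_a = k\,\partial_a\alpha_*$ with the same real $k \ne 0$.
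\end{proof}

The last two lemmas have symmetric versions for $h_4$.

\begin{theorem} \label{thm:four}
Any three solutions in $\HH$ form a rigid set.
\end{theorem}

\begin{proof}
If some solution is inside another,
then two of the three are tied by Theorem~\ref{thm:inside},
and Lemma~\ref{lem:rigid} applies.

Otherwise, Lemma~\ref{lem:span} shows that
Lemma~\ref{lem:rigid} applies to $h_2,h_3$ and $Q$.
So $\{h_2,h_3\}$ is rigid.
The remaining triples contain $h_1$, $h_4$ and one of $h_2,h_3$.
It suffices to show that $h_1$ or $h_4$ is matched with $h_2$ and $h_3$,
or that $\{h_1,h_4\}$ is rigid.

By symmetry, we can assume that $s_2 \ne s_3$
or that one of $h_2,h_3$ is composite.
Then $\alpha_2\alpha_3^{-1}$ or $\alpha U$ gives
a nonzero narrow cycle without $b$.
By Lemma~\ref{lem:rigid},
the $b$-coordinates of the vectors in $\R\rho^{(2)} + \R\rho^{(3)}$
are therefore proportional.
If $h_1$ is nondegenerate, it is thus matched with $h_2$ and $h_3$,
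by Lemma~\ref{lem:span}.

So let $h_1$ omit $b$.
Then we are in the situation (E) or (C).
In (E), $a$ has only one level in $\alpha_2$ and $\alpha_3$.
In (C), there is a nonzero narrow cycle without $a$:
it is $\beta_*U_*$ if $h_2,h_3$ are tied, and $\beta^\circ U^\circ$ otherwise.
In both situations the $a$-coordinates are proportional.
So $h_4$ is matched with $h_2$ and $h_3$, unless it omits $a$.

Suppose finally that $h_4$ omits $a$.
In (E), $h_1$ is erasing.
In (C), $\lambda_4$ is proportional to $[\beta^\circ U^\circ]$, so $h_4$ is erasing.
The erased unknown is the first letter of $u$ or $v$,
and the other of $h_1,h_4$ aligns its first occurrences.
So both are erasing: $h_1$ erases $a$ and $h_4$ erases $b$.
In any equation satisfied by both,
the other unknowns form the same sequence on both sides,
and corresponding segments between them have the same exponent vectors.
Such an equation is a consequence of $ab = ba$.
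\end{proof}

\section{Independent Systems} \label{sect:indep}

We can now give the optimal forms of Theorems 5.3 and 6.3 of \cite{Sa15}.

\begin{theorem} \label{thm:cover}
Let $E_1,E_2$ be nontrivial equations on $n$ unknowns
with $\Sol_{n-1}(E_1) \ne \Sol_{n-1}(E_2)$.
Then the length types of their common solutions of rank $n-1$
are covered by two hyperplanes.
\end{theorem}

\begin{proof}
Otherwise they have three common maximal solutions with distinct hyperplanes.
Let $g$ be a solution of rank $n-1$ of, say, $E_1$ but not $E_2$.
Write $g = \theta \circ h$, where $h$ is a maximal solution of $E_1$.
By the first part of Lemma~\ref{lem:rank},
the hyperplane of $h$ differs from the other three.
So $E_1$ has four maximal solutions with distinct hyperplanes,
and the three common ones form a rigid set by Theorem~\ref{thm:four}.
The second part of Lemma~\ref{lem:rank} now gives
$\Sol_{n-1}(E_1) = \Sol_{n-1}(E_2)$, a contradiction.
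\end{proof}

\begin{theorem} \label{thm:chain}
If nontrivial equations $E_1,\dots,E_m$ on $n$ unknowns satisfy \eqref{eq:chain},
then $m \leq 3$.
\end{theorem}

\begin{proof}
By \cite[Theorem 6.3]{Sa15},
if the length types of $\Sol_{n-1}(E_1,E_2)$ are covered by $N$ hyperplanes,
then $m \leq N+1$.
By Theorem~\ref{thm:cover}, we can take $N = 2$.
\end{proof}

Both theorems are optimal.
For $n = 3$, two hyperplanes are needed in \cite[Example 5.4]{Sa15}.
Hamai \cite[Theorem 1]{Ha26} gives four equations
and four morphisms of rank two
such that the $i$th morphism satisfies the $j$th equation
exactly when $i \ne j$.
Any three of these equations satisfy \eqref{eq:chain}.
For $n > 3$, add unknowns that do not occur in the equations
and map them to new letters.

A system is \emph{strongly independent} \cite{HoZe15}
if every proper subsystem has a solution of rank $n-1$
that does not satisfy the whole system.
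Deleting one equation from such a system
leaves a sequence satisfying \eqref{eq:chain}.
This gives the following.

\begin{corollary}
For every $n \geq 3$,
the maximal size of a strongly independent system on $n$ unknowns is four.
It is three if the system is required to have a solution of rank $n-1$.
\end{corollary}

For three unknowns we can also treat solutions of all ranks.

\begin{corollary}
The maximal length of a sequence of nontrivial equations on three unknowns with
$\Sol(E_1) \supsetneq \Sol(E_1,E_2) \supsetneq \dots \supsetneq \Sol(E_1,\dots,E_m)$
is seven.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:chain},
the set of solutions of rank two decreases at most three times.
The periodic solutions are determined by the span of their length types,
so their set also decreases at most three times.
Hence $m \leq 7$.
A sequence of length seven is given in \cite{KaSa11}.
\end{proof}

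Our methods rely on the rank being $n-1$.
They do not decide whether arbitrary independent systems
on a fixed number $n \geq 4$ of unknowns have bounded size.

\end{document}
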